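\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\pu}{\mathfrak{pu}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\ad}{ad}
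\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A positivity argument for bounded unitary representations\\
of Lie algebras of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fK\to X$ be a smooth bundle of compact semisimple Lie algebras with
typical fiber $\fk$. Janssens and Neeb proved that the bounded irreducible
unitary representations of $\Gamma(\fK)$, and those of $\fk\otimes\cA$ for a
commutative unital continuous inverse algebra $\cA$, are finite tensor products
of evaluation representations, and that the bounded factor representations of
$\Gamma_c(\fK)$ come from UHF algebras. We derive all three statements from one
inequality. A highest weight $\lambda$ satisfies
$\lambda(a^4)\le\lambda(a^2)^2$, because the difference is half the squared norm
of a vector. It is therefore a measure for which the $L^2$-norm dominates the
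$L^4$-norm, and such a measure has locally finite support. The argument applies
to every commutative unital real algebra $\cA$. For $\fk\otimes\cA$ and
$\Gamma_c(\fK)$ it does not require the representation to be continuous.

\medskip
\noindent{\em Keywords:} bounded unitary representation, current algebra,
evaluation representation, highest weight, UHF algebra
\end{abstract}

\section*{Introduction}

A {\it bounded unitary representation} of a topological Lie algebra is a
continuous homomorphism into the Banach--Lie algebra $\fu(\cH)$ of bounded
skew-hermitian operators on a Hilbert space. For the Lie algebra of a
$1$-connected locally exponential Lie group, these are the derivatives of the
norm continuous unitary representations of the group. The case of gauge groups
leads to the Lie algebras $\Gamma(\fK)$ and $\Gamma_c(\fK)$ of smooth, resp.,
compactly supported smooth sections of a Lie algebra bundle $\fK\to X$ with
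compact semisimple typical fiber $\fk$. Their most obvious representations are
the {\it evaluation representations} $s\mapsto\rho_x(s(x))$, where $\rho_x$ is a
representation of a single fiber $\fK_x$.

In \cite{JN15}, Janssens and Neeb show that all bounded irreducible
representations are built from these. Their classification has three parts. If
$\cA$ is a commutative unital real continuous inverse algebra, the bounded
irreducible representations of $\fk\otimes\cA$ are the finite tensor products of
irreducible evaluation representations at distinct characters of $\cA$. The same
holds for $\Gamma(\fK)$, with points of $X$ in place of characters. For
$\Gamma_c(\fK)$, locally finite subsets $\bx\subseteq X$ occur, and the bounded
factor representations correspond to those of the UHF algebras
$\widehat\bigotimes_{x\in\bx}B(V_x)$. The purpose of this note is to give a short
common proof of these results (Theorems~\ref{thm:A}, \ref{thm:full}
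and~\ref{thm:c}, respectively).

The proof rests on the following observation. Let $(e,h,f)$ be the
$\mathfrak{sl}_2$-triple of a positive root, and let $v$ be a highest weight
vector of norm one, with $\pi(h\otimes a)v=\lambda(a)v$. Then
\[
\|\pi(f\otimes a)v\|^2=\lambda(a^2)\quad\text{and}\quad
\|\pi(f\otimes a)^2v\|^2=2\lambda(a^2)^2-2\lambda(a^4).
\]
When $\cA$ is an algebra of test functions, the first formula shows that
$\lambda$ is a positive measure. The second one shows that each open set has
measure $0$ or at least $1$, so that the support of $\lambda$ is locally finite.
For an abstract unital algebra, the second formula also makes the GNS
representation of $\lambda$ bounded, and this supplies a compact space on which
$\lambda$ is a measure. In both cases $\pi$ factors through evaluation on the
support, and we are left with a direct sum of compact Lie algebras.

This argument replaces two parts of \cite{JN15}. There the highest weights are
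determined in \S\S1--3 by integrating to the group
$\widetilde{\mathrm{SL}}_2(\cA_\C)$, factorizing polynomial multiplicative maps
by means of completed tensor powers of continuous inverse algebras, and then
excluding non-involutive characters. The passage to bundles in \S4 extends a
local representation to a unitization, using that derivations of von Neumann
algebras are inner, and continues with Sakai's characterization of type~I
$C^*$-algebras and an iterated tensor factorization. None of these steps is
needed below. Besides finite-dimensional Lie theory, we use the
Poincar\'e--Birkhoff--Witt Theorem, the Gelfand and Riesz representation theorems,
and the first properties of von Neumann algebras. As a by-product, the topology of
$\cA$ becomes irrelevant, and factor representations of $\Gamma_c(\fK)$ by
bounded operators turn out to be automatically continuous.

The paper is organized as follows. Section~\ref{sec:1} contains two elementary
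lemmas on factor representations. In Section~\ref{sec:2} we establish the basic
inequality (Proposition~\ref{prop:key}) and classify the irreducible
representations of $\fk\otimes\cA$. In Section~\ref{sec:3} the same proposition is
applied to $\cA=C^\infty_c(U,\R)$, which completes the proof of the
classification. Section~\ref{sec:4} is a supplement on which the earlier
sections do not depend. It gives a direct proof of the reduction in
\cite[\S5]{JN15} for arbitrary fibers and projective representations.

The classification for unital commutative $C^*$-algebras is due to Neeb and
Sepp\"anen \cite{NS11}, who use Borel--Weil theory. For its algebraic counterpart,
where finite dimensionality is assumed, see \cite{NSS12}. From \cite{JN15} we
retain the use of the highest weight space, the restriction to ideals of sections
with small support, and the statement of Lemma~\ref{lem:ideal}, but we invoke no
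result of that paper. Contravariant forms on highest weight modules of current
algebras, with measures as highest weights, go back to Jakobsen and Kac
\cite{JK85,JK89}; see also Torresani \cite{To87} and \cite{A-T93} for compact
$\fk$. The two formulas above are the lowest terms of such a form, and we claim no
novelty for them. A close relative of our use of the second formula is
\'Sniady's no-go theorem for quadratic white noise \cite[\S6]{Sn00}, where a
vector of degree two attached to a set of small measure has negative square norm.
Measures derived from positivity also underlie the localization of positive
energy representations in \cite{JN24}. The contribution of this note is that
positivity in degrees one and two suffices for the entire bounded classification.

\subsection*{Notation and terminology}

Hilbert spaces are complex and non-zero, and need not be separable. A
{\it representation} of a real Lie algebra $\fl$ is any homomorphism
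$\pi\colon\fl\to\fu(\cH)$; thus a bounded unitary representation is a continuous
representation. We also write $\pi$ for the complex linear extension to $\fl_\C$.
We call $\pi$ a {\it factor representation} if the von Neumann algebra
$\pi(\fl)''$ is a factor, i.e., has center $\C\one$. We shall use the standard
fact that, for a non-zero projection $P$ in a factor $\cM$, the algebra $P\cM P$
is a factor on $P\cH$ (\cite[Chap.~I, \S2.1]{Dix96}). Representations of
$C^*$-algebras are unital $*$-representations.

Unless stated otherwise, $\fk$ is a compact semisimple Lie algebra and $\cA$ is a
commutative associative real algebra, not necessarily unital. The bracket on
$\fk\otimes\cA$ is $[y\otimes a,z\otimes b]=[y,z]\otimes ab$. A {\it character} of
$\cA$ is a non-zero algebra homomorphism $\cA\to\R$. A subset of a locally compact
space is {\it locally finite} if it meets each compact set in finitely many
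points.

\section{Factor representations}\label{sec:1}

The first lemma of this section allows us to work locally. The second one
describes the representations to which everything will be reduced.

\subsection{Restriction to ideals}

\begin{lem}\label{lem:ideal}
The restriction of a factor representation $\pi$ of $\fl$ to an ideal $\fn$ is a
factor representation.
\end{lem}

\begin{proof}
Let $p$ be a central projection of $\cM:=\pi(\fn)''$ and let $T\in\pi(\fl)$. The
weakly continuous derivation $\ad T$ preserves $\pi(\fn)$, hence $\cM$. Thus
$[p,T]\in\cM$ and $(\ad p)^2T=0$. Since $p^2=p$ implies $(\ad p)^3=\ad p$, we get
$[p,T]=0$. So $p$ is central in $\pi(\fl)''$, and $p\in\{0,\one\}$.
\end{proof}

\subsection{Direct sums of compact Lie algebras}

Let $\fs=\bigoplus_{x\in\bx}\fk_x$ be an algebraic direct sum of compact semisimple
Lie algebras, and let $\rho=(\rho_x,V_x)_{x\in\bx}$ be a family of
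finite-dimensional irreducible representations of the $\fk_x$. We write
\[
\cB_{\bx,\rho}:=\widehat{\bigotimes}_{x\in\bx}B(V_x)
\]
for the $C^*$-inductive limit of the finite tensor products, and
$\iota_x\colon B(V_x)\to\cB_{\bx,\rho}$ for the inclusions. Then
\[
\eta_\rho\colon\fs\to\cB_{\bx,\rho},\qquad
(y_x)\mapsto\sum_{x\in\bx}\iota_x(\rho_x(y_x))
\]
is a homomorphism of Lie algebras. Indices for which $\rho_x$ is trivial
contribute neither to $\cB_{\bx,\rho}$ nor to $\eta_\rho$, so they may be added or
removed at will. The empty tensor product is $\C$.

\begin{lem}\label{lem:sum}
Let $\beta$ and $\beta'$ denote representations of $\cB_{\bx,\rho}$.
\begin{itemize}
\item[\rm(i)] An operator intertwines $\beta\circ\eta_\rho$ with
$\beta'\circ\eta_\rho$ if and only if it intertwines $\beta$ with $\beta'$. In
particular, $\beta\circ\eta_\rho$ determines $\beta$, and it is a factor
(irreducible) representation if and only if $\beta$ is.
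\item[\rm(ii)] The restriction of $\beta\circ\eta_\rho$ to $\fk_x$ is a multiple
of $\rho_x$.
\item[\rm(iii)] Each factor representation of $\fs$ equals $\beta\circ\eta_\rho$
for some $\rho$ and $\beta$.
\item[\rm(iv)] If $\bx$ is finite, then the irreducible representations of $\fs$
are, up to equivalence, the tensor products $\bigotimes_{x\in\bx}\rho_x$.
\end{itemize}
\end{lem}

\begin{proof}
By irreducibility, $\rho_x(\fk_x)$ generates the unital algebra $B(V_x)$. Hence
$\eta_\rho(\fs)$ generates the unital $C^*$-algebra $\cB_{\bx,\rho}$, which gives
(i). Each representation of a full matrix algebra is a multiple of the identical
one. This gives (ii), and shows that (iv) follows from (i) and (iii).

For (iii), let $(\sigma,\cH)$ be a factor representation of $\fs$. Its restriction
to $\fk_x$ integrates to the corresponding $1$-connected compact group, so it is a
direct sum of finite-dimensional irreducible representations. By
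Lemma~\ref{lem:ideal}, it is a multiple of a single one, $(\rho_x,V_x)$. Thus
$\sigma|_{\fk_x}=\beta_x\circ\rho_x$ for a representation $\beta_x$ of $B(V_x)$.
The ranges of the $\beta_x$ commute, since they are generated by the
$\sigma(\fk_x)$. They therefore define compatible representations of the finite
tensor products. These are contractive, and so they extend to a representation
$\beta$ of $\cB_{\bx,\rho}$ with $\sigma=\beta\circ\eta_\rho$.
\end{proof}

\section{Representations of \texorpdfstring{$\fk\otimes\cA$}{current algebras}}
\label{sec:2}

In this section we attach to a factor representation a functional on $\cA$ which
controls its kernel. We then show that, for unital $\cA$, this functional is
supported on finitely many characters.

\subsection{The basic inequality}

\begin{defn}
A linear functional $\lambda\colon\cA\to\R$ is called {\it admissible} if
\[
\lambda(a^2)\ge0\quad\text{and}\quad\lambda(a^4)\le\lambda(a^2)^2
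\qquad\text{for all }a\in\cA.
\]
Finite sums of admissible functionals are admissible, because
$\sum t_j^2\le(\sum t_j)^2$ for $t_j\ge0$.
\end{defn}

\begin{prop}\label{prop:key}
Let $\fl$ be a Lie algebra containing $\fk\otimes\cA$ as an ideal. Suppose that,
for each $y\in\fk$, there is an element $\tilde y\in\fl$ with
\begin{equation}\label{eq:inner}
[\tilde y,z\otimes a]=[y,z]\otimes a\qquad\text{for all }z\in\fk,\ a\in\cA.
\end{equation}
Then, for each factor representation $(\pi,\cH)$ of $\fl$, there is an admissible
functional $\lambda$ on $\cA$ such that
\begin{equation}\label{eq:kernel}
\lambda(a^2)=0\quad\Longrightarrow\quad\pi(\fk\otimes a\cA)=\{0\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\fg=\fk_\C$, with the antilinear involution for which $y^*=-y$ on $\fk$. Fix a
maximal abelian subalgebra $\ft\subseteq\fk$ and a system $\Delta^+$ of positive
roots. For $\alpha\in\Delta^+$, choose $e_\alpha\in\fg_\alpha$ such that
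$f_\alpha:=e_\alpha^*$ and $h_\alpha:=[e_\alpha,f_\alpha]$ satisfy
$\alpha(h_\alpha)=2$. The elements $e_\alpha,h_\alpha,f_\alpha$ span $\fg$. We
abbreviate $z(a):=\pi(z\otimes a)$ for $z\in\fg$, $a\in\cA$, so that
$z(a)^*=z^*(a)$. By Lemma~\ref{lem:ideal}, $\cM:=\pi(\fk\otimes\cA)''$ is a factor.

\smallskip
{\it Step 1: A highest weight vector.}
Choose $h\in i\ft$ with $\alpha(h)\ge1$ for all $\alpha\in\Delta^+$. By
\eqref{eq:inner}, there is a bounded operator $T$ with
$[T,e_\alpha(a)]=\alpha(h)e_\alpha(a)$ for all $\alpha$ and $a$. A product $S$ of
$n$ operators of the form $e_\alpha(a)$ then satisfies $[T,S]=cS$ with $c\ge n$,
so $S=0$ if $n>2\|T\|$. Hence there is a non-zero product of maximal length
$n\ge0$. Its range lies in
\[
\cE:=\bigcap_{\alpha\in\Delta^+,\ a\in\cA}\ker e_\alpha(a),
\]
so that $\cE\ne\{0\}$.

As $\cE$ is $\cM'$-invariant, the projection $P$ onto $\cE$ lies in $\cM$. We have
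$e_\alpha(a)P=0$ and, taking adjoints, $Pf_\alpha(a)=0$. The hermitian operators
$h_\alpha(a)$ commute with each other, and they commute with $P$ because they
preserve $\cE$. By the Poincar\'e--Birkhoff--Witt Theorem, a weakly dense subspace
of $\cM$ is spanned by the products in which the $f_\alpha(a)$ stand on the left,
the $h_\alpha(a)$ in the middle, and the $e_\alpha(a)$ on the right. Compression by
$P$ annihilates all these products except those involving only the $h_\alpha(a)$.
So the factor $P\cM P$ is commutative, and hence equals $\C P$. For a unit vector
$v\in\cE$, we conclude that
\[
e_\alpha(a)v=0\quad\text{and}\quad h_\alpha(a)v=\lambda_\alpha(a)v
\]
with linear functionals $\lambda_\alpha\colon\cA\to\R$.

\smallskip
{\it Step 2: Two norms.}
From $[e_\alpha(a),f_\alpha(b)]=h_\alpha(ab)$ we obtain
\begin{equation}\label{eq:one}
\langle f_\alpha(b)v,f_\alpha(a)v\rangle=\lambda_\alpha(ab),
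\end{equation}
and in particular $\lambda_\alpha(a^2)\ge0$. Next,
$[h_\alpha(a^2),f_\alpha(a)]=-2f_\alpha(a^3)$ yields
\[
e_\alpha(a)f_\alpha(a)^2v
=h_\alpha(a^2)f_\alpha(a)v+f_\alpha(a)h_\alpha(a^2)v
=2\lambda_\alpha(a^2)f_\alpha(a)v-2f_\alpha(a^3)v.
\]
Taking the scalar product with $f_\alpha(a)v$ and using \eqref{eq:one}, we find
\begin{equation}\label{eq:two}
0\le\|f_\alpha(a)^2v\|^2=2\lambda_\alpha(a^2)^2-2\lambda_\alpha(a^4).
\end{equation}
Hence each $\lambda_\alpha$ is admissible, and so is
$\lambda:=\sum_{\alpha\in\Delta^+}\lambda_\alpha$.

\smallskip
{\it Step 3: The kernel.}
Suppose that $\lambda(a^2)=0$. Then $\lambda_\alpha(a^2)=0$ for each $\alpha$, so
\eqref{eq:one} shows that $f_\alpha(a)v=0$ and that $\lambda_\alpha$ vanishes on
the ideal $a\cA$. For $b\in a\cA$, we thus have $e_\alpha(b)v=h_\alpha(b)v=0$ and
$\|f_\alpha(b)v\|^2=\lambda_\alpha(b^2)=0$. So the common kernel of
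$\pi(\fk\otimes a\cA)$ contains $v$. This closed subspace is invariant under
$\cM'$, and also under $\cM$, because $\fk\otimes a\cA$ is an ideal of
$\fk\otimes\cA$. As $\cM$ is a factor, it is all of $\cH$.
\end{proof}

\subsection{Admissible functionals}

\begin{lem}\label{lem:atoms}
Let $Y$ be a locally compact Hausdorff space and $\lambda$ an admissible
functional on $C_c(Y,\R)$. Then there is a locally finite subset $\bx\subseteq Y$
such that $\lambda(a)=0$ whenever $a|_{\bx}=0$.
\end{lem}

\begin{proof}
Non-negative functions are squares, so $\lambda$ is integration against a positive
Radon measure $\mu$ by the Riesz Representation Theorem. Put $\bx:=\supp\mu$. If a
relatively compact open set $W$ meets $\bx$, then there is an $a\in C_c(W,\R)$ with
$\lambda(a^2)>0$. The Cauchy--Schwarz inequality and admissibility give
\[
\lambda(a^2)^2\le\mu(W)\,\lambda(a^4)\le\mu(W)\,\lambda(a^2)^2,
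\]
so $\mu(W)\ge1$. Since finitely many points can be separated by disjoint
neighborhoods, it follows that $|W\cap\bx|\le\mu(W)<\infty$ for every relatively
compact open set $W$.
\end{proof}

\begin{lem}\label{lem:unital}
If $\cA$ is unital and $\lambda$ is admissible, then there is a finite set $\bx$ of
characters of $\cA$ such that $\lambda$ vanishes on $\bigcap_{\chi\in\bx}\ker\chi$.
\end{lem}

\begin{proof}
We may assume that $\lambda\ne0$. The positive semidefinite form $\lambda(ab)$
defines a seminorm $\|a\|_2:=\lambda(a^2)^{1/2}$ with $\|a^2\|_2\le\|a\|_2^2$. From
$4ab=(a+b)^2-(a-b)^2$ we get
\[
4\|ab\|_2\le\|a+b\|_2^2+\|a-b\|_2^2=2\|a\|_2^2+2\|b\|_2^2.
\]
Replacing $(a,b)$ by $(ta,t^{-1}b)$ and taking the infimum over $t>0$ leads to
$\|ab\|_2\le\|a\|_2\|b\|_2$. Multiplication by $a$ therefore induces a bounded
hermitian operator $\hat a$ on the complexified Hausdorff completion of
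$(\cA,\|\cdot\|_2)$, and $\lambda(a)=\langle\hat a\,\xi,\xi\rangle$, where $\xi$ is
the class of~$1$.

By the Gelfand Representation Theorem, the $C^*$-algebra generated by these
operators is $C(Y,\C)$ for a compact Hausdorff space $Y$, and the $\hat a$ form a
dense subalgebra of $C(Y,\R)$. The continuous functional
$S\mapsto\langle S\xi,\xi\rangle$ is admissible on this subalgebra, hence on
$C(Y,\R)$. Lemma~\ref{lem:atoms} now provides a finite subset of $Y$, and its
points $x$ yield the required characters $a\mapsto\hat a(x)$.
\end{proof}

\subsection{Irreducible representations for unital algebras}

For a character $\chi$, define $\ev_\chi\colon\fk\otimes\cA\to\fk$ by
$\ev_\chi(y\otimes a):=\chi(a)y$. Distinct characters are linearly independent.
Hence, for each finite set $\bx$ of characters, the homomorphism
$\ev_\bx:=(\ev_\chi)_{\chi\in\bx}\colon\fk\otimes\cA\to\fk^{\bx}$ is surjective.

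\begin{thm}\label{thm:A}
Let $\fk$ be compact semisimple and let $\cA$ be any commutative unital real
algebra. Up to equivalence, the irreducible representations of $\fk\otimes\cA$ are
precisely the finite-dimensional representations
\[
\pi_{\bx,\rho}:=\bigotimes_{\chi\in\bx}\rho_\chi\circ\ev_\chi,
\]
where $\bx$ is a finite set of characters and the $\rho_\chi$ are non-trivial
irreducible representations of $\fk$. We have
$\pi_{\bx,\rho}\simeq\pi_{\bx',\rho'}$ exactly when $\bx=\bx'$ and
$\rho_\chi\simeq\rho'_\chi$ for each $\chi\in\bx$. If $\cA$ is a topological
algebra with open unit group, then all these representations are continuous.
\end{thm}

\begin{proof}
Let $\pi$ be irreducible. Proposition~\ref{prop:key}, with $\fl=\fk\otimes\cA$ and
$\tilde y=y\otimes1$, yields an admissible $\lambda$, and Lemma~\ref{lem:unital}
yields a finite set $\bx$. If $\chi(a)=0$ for all $\chi\in\bx$, then
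$\lambda(a^2)=0$, and so $\pi(\fk\otimes a)=\{0\}$ by \eqref{eq:kernel}. Thus $\pi$
factors through $\ev_\bx$. Lemma~\ref{lem:sum}(iv) shows that
$\pi\simeq\pi_{\bx,\rho}$ once the trivial factors are removed, and also that every
$\pi_{\bx,\rho}$ is irreducible. The criterion for equivalence follows by factoring
both representations through $\ev_{\bx\cup\bx'}$ and applying
Lemma~\ref{lem:sum}(ii).

If the unit group is open, then the kernel of a character is a hyperplane which is
not dense, hence closed. So all characters are continuous, and so is
$\pi_{\bx,\rho}$.
\end{proof}

\begin{rem}
In \cite[\S2.3]{JN15}, the result is formulated for $*$-representations of
$\fk_\C\otimes_\C\mathcal D$, where $\mathcal D$ is a commutative unital involutive
complex continuous inverse algebra. This is the case
$\cA=\{d\in\mathcal D: d^*=d\}$ of Theorem~\ref{thm:A}. Indeed, $*$-representations
and involutive characters are just the complex linear extensions of the
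representations of $\fk\otimes\cA$ and the characters of $\cA$.
\end{rem}

\section{Sections of Lie algebra bundles}\label{sec:3}

Let $X$ be a $\sigma$-compact smooth manifold, possibly with boundary, and let
$\fK\to X$ be a smooth Lie algebra bundle with compact semisimple typical fiber
$\fk$. On $\Gamma(\fK)$ we use the topology of locally uniform convergence of all
derivatives, and on $\Gamma_c(\fK)$ the usual LF-topology.

\subsection{Localization}

We call an open set $U\subseteq X$ {\it small} if $\overline U$ is compact and
$\fK$ is trivial over an open set $W\supseteq\overline U$. For each small $U$ we
fix such a trivialization and a function $u\in C_c^\infty(W,\R)$ with $u|_U=1$. The
sections with compact support in $U$ then form an ideal
$\fk\otimes C^\infty_c(U,\R)$ of $\Gamma_c(\fK)$, and the sections
$\tilde y:=y\otimes u$ satisfy \eqref{eq:inner}. We also fix a smooth partition of
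unity $(\varphi_j)_{j\in J}$ whose supports form a locally finite family, with
$\supp\varphi_j$ contained in a small open set $U_j$.

\begin{prop}\label{prop:local}
For each factor representation $\pi$ of $\Gamma_c(\fK)$, there is a locally finite
subset $\bx\subseteq X$ such that $\pi(s)=0$ whenever $s|_\bx=0$.
\end{prop}

\begin{proof}
Let $U$ be small, and let $\lambda$ be the admissible functional on
$\cA=C_c^\infty(U,\R)$ provided by Proposition~\ref{prop:key}. If $b,w\in\cA$ with
$w=1$ on $\supp b$, and $t>\|b\|_\infty$, then $tw^2\pm b=(w\sqrt{t\pm b})^2$ are
squares in $\cA$. Therefore
\[
|\lambda(b)|\le\lambda(w^2)\,\|b\|_\infty.
\]
Each element of $C_c(U,\R)$ is a uniform limit of smooth functions supported in a
fixed compact subset of $U$. So $\lambda$ extends by continuity to an admissible
functional on $C_c(U,\R)$. Let $\bx_U$ be the locally finite subset of $U$ given by
Lemma~\ref{lem:atoms}. If $a\in\cA$ vanishes on $\bx_U$, then $\lambda(a^2)=0$, and
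since $a\in a\cA$, \eqref{eq:kernel} gives $\pi(\fk\otimes a)=\{0\}$. Thus $\pi$
annihilates every section with compact support in $U$ that vanishes on $\bx_U$.

The sets $\bx_{U_j}\cap\supp\varphi_j$ are finite, and their union $\bx$ is locally
finite. If $s\in\Gamma_c(\fK)$ vanishes on $\bx$, then $\varphi_js$ vanishes on
$\bx_{U_j}$ for each $j$. As the sum $s=\sum_j\varphi_js$ is finite, $\pi(s)=0$.
\end{proof}

\subsection{The classification}

Let $\bx\subseteq X$ be locally finite. Each of its points has a neighborhood
containing no other point of $\bx$, so that
\[
\ev_\bx\colon\Gamma_c(\fK)\to\bigoplus_{x\in\bx}\fK_x,\qquad
s\mapsto(s(x))_{x\in\bx}
\]
is a surjective homomorphism. For a family $\rho$ of irreducible representations of
the $\fK_x$, $x\in\bx$, we put
\[
\eta_{\bx,\rho}:=\eta_\rho\circ\ev_\bx\colon\Gamma_c(\fK)\to\cB_{\bx,\rho},\qquad
s\mapsto\sum_{x\in\bx}\iota_x\big(\rho_x(s(x))\big).
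\]
This map is continuous, because only finitely many $x$ contribute on the sections
supported in a given compact set.

\begin{thm}\label{thm:c}
The factor (irreducible) representations of $\Gamma_c(\fK)$ are precisely the
representations $\beta\circ\eta_{\bx,\rho}$, where $\bx\subseteq X$ is locally
finite, the $\rho_x$ are non-trivial irreducible representations of the fibers
$\fK_x$, and $\beta$ is a factor (irreducible) representation of $\cB_{\bx,\rho}$.
In particular, they are all continuous. Given $(\bx,\rho)$, the representation
$\beta$ is unique, and
\[
\beta\circ\eta_{\bx,\rho}\simeq\beta'\circ\eta_{\bx',\rho'}
\quad\Longleftrightarrow\quad
\bx=\bx',\quad\rho_x\simeq\rho'_x\ \text{ for all }x\in\bx,\quad\beta\simeq\beta'.
\]
\end{thm}

In the last condition, $B(V_x)$ is identified with $B(V'_x)$ by a unitary
intertwiner of $\rho_x$ and $\rho_x'$. By Schur's Lemma, this identification does
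not depend on the intertwiner.

\begin{proof}
By Proposition~\ref{prop:local}, a factor representation factors through some
$\ev_\bx$. By Lemma~\ref{lem:sum}(iii) it equals $\beta\circ\eta_{\bx,\rho}$, and
we may remove the points at which $\rho_x$ is trivial. If two such representations
are equivalent, we factor both through $\ev_{\bx\cup\bx'}$, and
Lemma~\ref{lem:sum}(ii) gives $\bx=\bx'$ and $\rho_x\simeq\rho'_x$. Since $\ev_\bx$
is surjective, the remaining assertions follow from Lemma~\ref{lem:sum}(i).
\end{proof}

\begin{thm}\label{thm:full}
Up to equivalence, the continuous irreducible representations of $\Gamma(\fK)$ are
precisely the finite-dimensional representations
$\pi_{\bx,\rho}=\bigotimes_{x\in\bx}\rho_x\circ\ev_x$, where $\bx\subseteq X$ is
finite and the $\rho_x$ are non-trivial irreducible representations of the $\fK_x$.
We have $\pi_{\bx,\rho}\simeq\pi_{\bx',\rho'}$ exactly when $\bx=\bx'$ and
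$\rho_x\simeq\rho'_x$ for each $x\in\bx$.
\end{thm}

\begin{proof}
Let $\pi$ be continuous and irreducible. The seminorm $\|\pi(\cdot)\|$ is dominated
by a $C^k$-seminorm over some compact set $C$, so that
\begin{equation}\label{eq:support}
\pi(s)=0\quad\text{whenever}\quad C\cap\supp s=\emptyset.
\end{equation}
If $w\in C_c^\infty(X,\R)$ equals $1$ near $C$, then $\pi(s)=\pi(ws)$ for all $s$.
Hence the restriction of $\pi$ to $\Gamma_c(\fK)$ is irreducible, and equals some
$\beta\circ\eta_{\bx,\rho}$ as in Theorem~\ref{thm:c}. Since the $\rho_x$ are
non-trivial, every neighborhood of a point of $\bx$ supports a section $s$ with
$\pi(s)\ne0$. By \eqref{eq:support}, $\bx\subseteq C$, so $\bx$ is finite. Now
$\beta$ is equivalent to the identical representation of
$\cB_{\bx,\rho}=B(\bigotimes_xV_x)$, and $\pi(s)=\beta(\eta_{\bx,\rho}(ws))$ shows
that $\pi\simeq\pi_{\bx,\rho}$.

Conversely, each $\pi_{\bx,\rho}$ is continuous. Its irreducibility and the
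criterion for equivalence follow from Theorem~\ref{thm:c} by restriction to
$\Gamma_c(\fK)$.
\end{proof}

\begin{rem}\label{rem:center}
If $\fk$ is compact but not semisimple, then $\fK=Z(\fK)\oplus[\fK,\fK]$, where
$Z(\fK)$ is the bundle of centers. In a factor representation the sections of
$Z(\fK)$ act by scalars. The continuous factor (irreducible) representations are
therefore obtained from those for $[\fK,\fK]$ by tensoring with a continuous
one-dimensional representation of the center.
\end{rem}

\section{Arbitrary fibers and projective representations}\label{sec:4}

We finally allow $\fk$ to be any finite-dimensional real Lie algebra, and we also
admit homomorphisms into $\pu(\cH)=\fu(\cH)/i\R\one$. The following proposition,
which is the content of \cite[\S5]{JN15}, reduces this situation to
Remark~\ref{rem:center}. For (i) we follow the argument given there. For (ii) we
replace the classification of cocycles from \cite{JW13} by Whitehead's Lemma, which
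states that each real $2$-cocycle on a finite-dimensional semisimple Lie algebra is
a coboundary.

Subalgebras and finite direct sums of compact Lie algebras are compact. Hence $\fk$
has a smallest ideal $\fm$ with compact quotient. It is invariant under all
automorphisms, so it defines a subbundle $\fM\subseteq\fK$.

\begin{prop}
Let $\fl$ be $\Gamma_c(\fK)$ or $\Gamma(\fK)$, and let $\pi$ be a continuous
homomorphism from $\fl$ to $\fu(\cH)$ or to $\pu(\cH)$.
\begin{itemize}
\item[\rm(i)] $\pi$ factors continuously through $\Gamma_c(\fK/\fM)$, resp.,
$\Gamma(\fK/\fM)$.
\item[\rm(ii)] In the projective case, $\pi$ lifts to a continuous homomorphism
$\fl\to\fu(\cH)$.
\end{itemize}
\end{prop}

\begin{proof}
We keep the notation $U,u,\tilde y,\varphi_j$ of Section~\ref{sec:3}. For
$\Gamma_c(\fK)$, put $F:=J$. For $\Gamma(\fK)$, choose $C$ as in
\eqref{eq:support}, and let $F$ be the finite set of those $j$ for which
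$\supp\varphi_j$ meets $C$. In both cases,
\begin{equation}\label{eq:pou}
\pi(s)=\sum_{j\in F}\pi(\varphi_js)\qquad\text{for }s\in\fl.
\end{equation}

(i) Let $U$ be small and $a\in C_c^\infty(U,\R)$. Since
$\pi(e^{\ad y}z\otimes a)=e^{\ad\pi(\tilde y)}\pi(z\otimes a)$, the seminorm
$z\mapsto\|\pi(z\otimes a)\|$ on $\fk$ is invariant under all $e^{\ad y}$. Its null
space is an ideal whose quotient has an invariant norm, and is thus compact. So
$\pi(\fm\otimes a)=\{0\}$, and by \eqref{eq:pou}, $\pi$ vanishes on all sections of
$\fM$ in $\fl$. A vector bundle splitting of $\fK\to\fK/\fM$ gives a continuous
linear right inverse of the map on sections, which proves (i).

(ii) By (i), we may assume that $\fk$ is compact. Fix a unit vector $v$, and let
$\sigma\colon\fl\to\fu(\cH)$ be the continuous linear lift of $\pi$ with
$\langle\sigma(s)v,v\rangle=0$. Then
\[
[\sigma(s),\sigma(t)]=\sigma([s,t])+i\omega(s,t)\one
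\]
defines a continuous $2$-cocycle $\omega$. It suffices to find a continuous linear
functional $\theta$ with $\omega(s,t)=\theta([s,t])$, for then $\sigma+i\theta\one$
is a homomorphism.

By the Wintner--Wielandt Theorem \cite{Wi49}, a commutator of bounded operators is
never a non-zero scalar. Hence $\omega(s,t)=0$ whenever $[s,t]=0$. In particular,
central sections do not contribute to $\omega$, so we may assume that $\fk$ is
semisimple. Moreover, $\omega(bs,s)=0$ for $b\in C^\infty(X,\R)$, and polarization
gives
\begin{equation}\label{eq:balanced}
\omega(bs,t)=\omega(s,bt).
\end{equation}

Let $U$ be small and $a\in C^\infty_c(U,\R)$, and put
$\omega_a(y,z):=\omega(a\tilde y,\tilde z)$ for $y,z\in\fk$. This form is
alternating by \eqref{eq:balanced}. The cocycle identity for
$(a\tilde y_1,\tilde y_2,\tilde y_3)$, together with \eqref{eq:balanced} and
$au=a$, shows that it is a cocycle on $\fk$. By Whitehead's Lemma,
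$\omega_a(y,z)=\theta_a([y,z])$ for some $\theta_a\in\fk^*$. Since $\fk=[\fk,\fk]$,
the functional $\theta_a$ is unique and depends linearly and continuously on $a$.
So $\theta_U(y\otimes a):=\theta_a(y)$ is a continuous functional on
$\fk\otimes C^\infty_c(U,\R)$. We claim that
\[
\omega(s,t)=\theta_U([s,t])\qquad\text{for }
s\in\fk\otimes C_c^\infty(U,\R),\ t\in\fl.
\]
Both sides vanish if $t|_U=0$, so it is enough to consider $s=y\otimes a$ and
$t=b\tilde z$ with $b\in C^\infty(X,\R)$. Then both sides equal $\omega_{ab}(y,z)$
by \eqref{eq:balanced}.

Finally, $i\omega(s,t)=\langle[\sigma(s),\sigma(t)]v,v\rangle$ depends on $s$ only
through $\pi(s)$. Hence \eqref{eq:pou} gives
$\omega(s,t)=\sum_{j\in F}\omega(\varphi_js,t)$, and
$\theta(s):=\sum_{j\in F}\theta_{U_j}(\varphi_js)$ has the required properties.
\end{proof}

\end{document}
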